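\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\Ct}{\widetilde C}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Klein's formula for log-fronts\\ from Bernstein's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Log-fronts}

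Put $T=(\C^\times)^2$ and $G=(\R^\times)^2$. Take two algebraic curves
$P,Q\subset T$ such that no dilate $tQ$, $t\in T$, shares a component
with $P$. The values of $t$ for which $tQ$ touches $P$ sweep out a curve
$R=P\div Q$, which Mikhalkin and Okounkov \cite{MO} named the
\emph{log-front}.

If $P$ is the line $z+w+1=0$, then $R$ is the projective dual of $Q$.
Frozen boundaries of random surfaces \cite{KO} are also log-fronts.
There $P$ is a \emph{Harnack curve}, that is, a reduced real curve on
which the map $\Log(z,w)=(\log|z|,\log|w|)$ is at most two-to-one.

\subsection{Counting real singularities}

Klein \cite{Kl} computed the number of real cusps plus twice the number
of solitary nodes of a dual curve. The main theorem of \cite{MO},
Theorem~4, extends his formula to log-fronts with $P$ Harnack. This note
gives a short proof of that theorem in the form
\begin{equation}\label{main}
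\begin{split}
\kappa(R)={}&4\Vol(\Delta_P,\Delta_Q)-\epsilon(\Delta_P,\Delta_Q)\\
&+2\Area(\Delta_P)\deg\gamma_Q+\kappa(Q)\deg\gamma_P\,.
\end{split}
\end{equation}
Here $\Delta$ is the Newton polygon, $\gamma$ is the logarithmic Gauss
map, and $\Vol$ and $\epsilon$ depend only on the polygons. The number
$\kappa$ is Klein's count, with each real tangency to the toric boundary
counted like a real cusp. The real curve $Q$ may have arbitrary
singularities, including ones on the boundary, which \cite{MO} excludes.

The statement in \cite{MO} needs a correction of its boundary terms. It
agrees with \eqref{main} for projective curves transverse to the
coordinate triangle, but in general it is false: for a line and a
hyperbola it assigns the value $-2$ to a nonnegative count.
Sections~\ref{compare} and~\ref{examples} make the comparison term by term.

We apply Bernstein's theorem twice, to $P\cap tQ$ for $t\in T$ and to
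$P\cap uP$ for $u\in S^1\times S^1$. This gives two pointwise identities,
Propositions~\ref{first} and~\ref{second}. They evaluate the inner
integral of one double Euler integral in its two possible orders, and
\eqref{main} follows.

\subsection{Earlier work}

Computing an Euler integral in two ways is Viro's method for the
classical Klein formula \cite{V}. It is also the method of \cite{MO},
which contains the only earlier argument for log-fronts that we know of.
What becomes simpler here is the two computations. In \cite{MO} the
dilations range over a real toric surface including its boundary
divisors, both curves are subjected to real blow-ups, and degenerate
intersections are sorted by type. The argument there also rests on a
covering theorem for the coamoeba of $P$, whose degree is found by
deforming $P$ among Harnack curves and using Khovanskii's genus formula.
We need none of these steps.

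Several of our ingredients have precedents. The part of
Proposition~\ref{first} that concerns intersections inside $T$ is
Proposition~3.1 of \cite{MO}; we obtain it by differentiating Puiseux
series. For a line $P$ it is the Radon transform formula of
\cite{V,Er}, and on abelian varieties convolution is related to fiber
products of Gauss maps in \cite{Kr}. Passare and Rullg{\aa}rd \cite{PR}
used the intersections $P\cap uP$ to study amoebas, and Mikhalkin
\cite{M2} used them to bound the fibers of the coamoeba map from above.
Proposition~\ref{second} turns that bound into an exact count for a
Harnack curve.

\section{Preliminaries}

\subsection{Branches and Newton polygons}

Components of a curve may carry multiplicities. We close up our curves
in one smooth toric surface $\cT\supset T$, chosen so that they avoid
its torus-fixed points. The normalization $\Ct$ of $C$ contains each
component as many times as its multiplicity. A point $x\in\Ct$ is called
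a \emph{branch}, and its image $[x]\in\cT$ is its \emph{center}. The set
of branches centered outside $T$ is denoted by $\dd C$. Put
$$
v(x)=(\ord_x z,\ord_x w)\,,\qquad
m(x)=1+\min\Big(\ord_x\frac{dz}z,\,\ord_x\frac{dw}w\Big)\,,
$$
and let $k(x)=|v(x)|$ be the lattice length of $v(x)$. In $T$ we have
$k=0$, and $m$ is the multiplicity of the branch. On $\dd C$ we have
$m=0$, and $k$ is the intersection number with the boundary. The
multiplicity of $C$ at $s\in T$ is $m_C(s)=\sum_{[x]=s}m(x)$.

The vectors $v(x)$ of the branches on one boundary divisor add up to the
corresponding side of $\Delta_C$, turned by a right angle. We use
Bernstein's theorem in its toric form \cite{Be}, \cite[Chapter~5]{Fu}:
if $C$ and $C'$ have no common component, their local intersection
numbers in $\cT$ add up to
$$
\Vol(\Delta_C,\Delta_{C'})=
\Area(\Delta_C+\Delta_{C'})-\Area(\Delta_C)-\Area(\Delta_{C'})\,.
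$$

\subsection{Logarithmic Gauss map}

A \emph{coset} is a curve $\{e=c\}$, where $e$ is a primitive monomial
and $c\in\C^\times$. Until Remark~\ref{cosets} we assume that our curves
contain no cosets. For a Harnack curve this is automatic. Then the
logarithmic Gauss map
$$
\gamma_C=\frac{dz/z}{dw/w}:\ \Ct\to\mathbb P^1
$$
is finite. We call $\gamma_C(x)$ the \emph{slope} of $x$ and write
$\nu(x)$ for the local degree of $\gamma_C$ at $x$. A branch of slope $0$
has $z(x)\in\C^\times$, since $dz/z$ has no pole there. For any branch
with $z(x)\in\C^\times$, the definition of $m$ gives
\begin{equation}\label{ord}
\ord_x\big(z-z(x)\big)=
\begin{cases}
m(x)+\nu(x) & \text{if the slope is }0\,,\\
m(x) & \text{otherwise.}
\end{cases}
\end{equation}

If $x$ has rational (possibly infinite) slope, choose monomial
coordinates in which the slope is $0$, and denote the first coordinate by
$e_x$. We call $L_x=\{e_x=e_x(x)\}$ the \emph{tangent coset} of $x$. Any
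condition on $L_x$ below includes the requirement that it be defined. A
boundary branch has rational slope, and $e_x$ is a coordinate on its
boundary divisor. So in this case $L_x$ is real exactly when $[x]$ is real.

Following \cite{MO}, let $\epsilon(\Delta_P,\Delta_Q)$ be the sum of
$\Area(E+F)$ over all sides $E$ of $\Delta_P$ and $F$ of $\Delta_Q$. We have
$|\det(v(x),v(y))|=k(x)\,|\ord_y e_x|$, with the usual absolute value.
Counting the zeros and poles of $e_x$ on $\Qt$ therefore gives
\begin{equation}\label{eps}
\epsilon(\Delta_P,\Delta_Q)=2\sum_{x\in\dd P}k(x)\deg\big(e_x|_Q\big)\,.
\end{equation}

\subsection{Euler integrals}

Let $\chi$ be the Euler characteristic with compact supports, so that
$\chi(S^1)=\chi(\C^\times)=0$, $\chi(\R^\times)=-2$ and $\chi(G)=4$. For
an integer-valued semialgebraic function one sets
$\int f\,d\chi=\sum_j j\,\chi(f^{-1}(j))$. Fubini's theorem holds: one
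may integrate first along the fibers of any semialgebraic map \cite{V}.
The first formula below is well known, cf.\ \cite{FK,MO}.

\begin{lem}\label{RH}
For every primitive monomial $e$,
$$
\int_T m_C\,d\chi=-\deg\gamma_C\,,\qquad
\int_{e^{-1}(\R^\times)}m_C\,d\chi=-2\deg(e|_C)-\sum_y\nu(y)\,,
$$
where $y$ runs over the branches with $L_y=\{e=c\}$ for some real $c$.
\end{lem}

\begin{proof}
By \eqref{ord}, for each $c\in\C^\times$ we have
$$
\sum_{e(s)=c}m_C(s)=\deg(e|_C)-\sum_{L_y=\{e=c\}}\nu(y)\,.
$$
Integrate over $c\in\C^\times$, and then over $c\in\R^\times$. In the
first case the branches $y$ make up a whole fiber of $\gamma_C$.
\end{proof}

\subsection{Nodal and cuspidal numbers of a real curve}

Let $C$ be real, and consider the branches whose centers are real points
of $\cT$. Let $b_+^{\re}(C)$ be the number of conjugate pairs of non-real
branches among them, and let $c^{\re}(C)$ be the sum of
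$\operatorname{mult}(x)-1$ over all of them. The same sum over branches
with non-real centers is $c^{\im}(C)$. Let $b^{\re}(\dd C)$ be the sum of
$k(x)-\operatorname{mult}(x)$ over the boundary branches with real
centers. These are the numbers of \cite{MO}, the last one extended to
singular boundary points. Put
$$
\kappa(C)=2b_+^{\re}(C)+c^{\re}(C)+b^{\re}(\dd C)\,.
$$
The branches with real centers form a union of disjoint circles and
$2b_+^{\re}(C)$ isolated points. Integrating $m+k=1+(m+k-1)$ over this
set, we get
\begin{equation}\label{kappa}
\kappa(C)=\int_G m_C\,d\chi+\beta(C)\,,\qquad\text{where}\quad
\beta(C)=\sum_{L_x\text{ real}}k(x)\,.
\end{equation}

\section{Multiplicities of $R$}

In this section $P$ and $Q$ need not be real.

\subsection{Parametrization}

Let $\Sigma$ be the normalization of the reduced curve
$\gamma_P(x)=\gamma_Q(y)$ in $\Pt\times\Qt$. The log-front is the image
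of $\Sigma$ under the map
$$
\rho=(z_R,w_R)=(z_P/z_Q,\;w_P/w_Q)\,.
$$
By our assumption on dilates, $\rho$ contracts no component. A component
of $R$ that is covered several times is counted that many times.

We define $v(r)$, $k(r)$, $m(r)$, $\nu(r)$ and $L_r$ for $r\in\Sigma$ by
applying the earlier definitions to $(z_R,w_R)$. Under a branched
covering the numerical invariants are multiplied by the local degree, so
$m_R$ and $\beta(R)$ can be computed on $\Sigma$.

Let $r$ lie over $(x,y)$. Logarithmic differentials subtract, so $r$ has
the common slope of $x$ and $y$. If this slope is rational, then
$L_r=L_x/L_y$. Also $v(r)=v_P(r)-v_Q(r)$, where $v_P(r)$ and $v_Q(r)$ are
the orders of $(z_P,w_P)$ and $(z_Q,w_Q)$ at $r$. These two vectors are
collinear, because the slopes agree. Put
$\delta(r)=\min(|v_P(r)|,|v_Q(r)|)$ if $x$ and $y$ lie on the same
boundary divisor, and $\delta(r)=0$ otherwise. Then
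\begin{equation}\label{delta}
k(r)+2\delta(r)=|v_P(r)|+|v_Q(r)|\,.
\end{equation}

\subsection{Intersecting $P$ with a dilate of $Q$}

\begin{prop}\label{first}
For every $t\in T$,
$$
\sum_{s\in T}m_P(ts)\,m_Q(s)=
\Vol(\Delta_P,\Delta_Q)-m_R(t)-\sum_{r:\ t\in L_r}\delta(r)\,.
$$
\end{prop}

\begin{proof}
Replacing $Q$ by $tQ$, we may assume $t=1$. Let $x\in\Pt$ and $y\in\Qt$
have the same center. Choose monomial coordinates in which both slopes
are finite and, if the center lies on a boundary divisor, that divisor
is $w=0$. Let $w_0$ be the value of $w$ at the center. The two branches
are given by Puiseux series $\log z=\phi_i(w)$ and $\log z=\psi_j(w)$ in
$w-w_0$, all with the same constant term. The Gauss maps are then
$w\phi_i'$ and $w\psi_j'$.

If $w_0\neq0$, there are $m(x)m(y)$ pairs $(i,j)$, and the operator
$w\frac d{dw}$ lowers the order of each $\phi_i-\psi_j$ by one. If
$w_0=0$, it preserves the order, and $m(x)m(y)=0$. In both cases the
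intersection number of the branches is
$$
\sum_{i,j}\ord(\phi_i-\psi_j)=
m(x)m(y)+\sum_{i,j}\ord(w\phi_i'-w\psi_j')\,.
$$
The last sum is the intersection number of the curves $w_P=w_Q$ and
$\gamma_P=\gamma_Q$ at $(x,y)\in\Pt\times\Qt$, computed along the first
curve. Computed along the second, it is the sum of $\ord_r(w_P-w_Q)$ over
the points $r$ above $(x,y)$.

At each such point $z_R=1$. If $w_R(r)\ne1$, the leading terms of $w_P$
and $w_Q$ do not cancel, and $\ord_r(w_P-w_Q)=\delta(r)$. If $w_R(r)=1$,
that is, if $\rho(r)=1$, the order is larger by $\ord_r(w_R-1)$. This
equals $m(r)$ because the slope is finite.

Now sum over all pairs with a common center and apply Bernstein's
theorem. Every $r$ with $\rho(r)=1$ lies over such a pair, and a point $r$
with $\delta(r)>0$ does so exactly when $1\in L_r$.
\end{proof}

\begin{rmk}
The parametrization also gives the complex invariants of $R$, which we
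shall not need. Summing $v=v_P-v_Q$ over $\Sigma$, one direction at a
time, yields
$$
\Delta_R+\sum_r\delta(r)\,\mathbf n_r=
\deg\gamma_Q\cdot\Delta_P+\deg\gamma_P\cdot(-\Delta_Q)\,,
$$
where $\mathbf n_r$ is the Newton segment of $L_r$. When $\nu=1$ on
$\dd P$ and $\dd Q$, this is Theorem~1 of \cite{MO}. As in Theorem~3
there, the cuspidal number of $R$ in $T$ is
$|\dd R|-\chi(\widetilde R)-\deg\gamma_P\deg\gamma_Q$, by Lemma~\ref{RH}.
\end{rmk}

\section{Klein-type formula for $R$}

From now on $P$ is Harnack and $Q$ is real. We abbreviate
$A=\Area(\Delta_P)$, $V=\Vol(\Delta_P,\Delta_Q)$ and
$\epsilon=\epsilon(\Delta_P,\Delta_Q)$. The Harnack condition enters
through the following properties, which the Appendix derives from the
definition.

\begin{lemmaA}
\textup{(a)} If $1\neq u\in S^1\times S^1$ and $x,x'\in\Pt$ satisfy
$[x]=u[x']$, then $x'=\bar x$. The set $P\cap uP$ is finite.

\textup{(b)} A non-real branch of $P$ is centered in $T$, is smooth, and
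has non-real slope.

\textup{(c)} A real branch of $P$ has $\nu=1$.
\end{lemmaA}

\subsection{Intersecting $P$ with its own dilate}

\begin{prop}\label{second}
We have $\deg\gamma_P=2A-\kappa(P)$, and for every $s\in T$
$$
\int_G m_P(ts)\,d\chi(t)=
2A-\sum_{x\in\dd P:\ e_x(s)\in\R}k(x)-\deg\gamma_P\cdot\mathbf 1_G(s)\,.
$$
\end{prop}

\begin{proof}
Let $s\notin G$ and put $u=s/\bar s\neq1$. The intersection number of $P$
and $uP$ is $2A$. By (a), it comes from the pairs of branches $x$ and
$u\bar x$ with $[x]=u[\bar x]$.

In $T$ this equation says that $[x]\in sG$. Such an $x$ is not real, so
by (b) the branches $x$ and $u\bar x$ are smooth and have distinct
conjugate slopes. Each pair contributes $1=m(x)$, and together they
contribute the integral on the left.

On the boundary $x=\bar x$, and the equation says that $e_x(u)=1$, or
$e_x(s)\in\R$. Take coordinates in which $z=e_x$ and the divisor is
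$w=0$. Then $u=(1,\zeta)$ with $\zeta\ne1$. By (c) and \eqref{ord}, the
two branches are graphs $w=f(z)$ and $w=\zeta f(z)$, so the pair
contributes $\ord f=k(x)$. This proves the formula for $s\notin G$.

For $s\in G$, equation \eqref{kappa} gives the formula with
$2A-\kappa(P)$ in place of $\deg\gamma_P$. Integrate this version over
the compact torus $T/G$. The torus and the circles $e_x(s)\in\R$ have
$\chi=0$, so $\int_Tm_P\,d\chi=-(2A-\kappa(P))$. By Lemma~\ref{RH} the two
constants agree.
\end{proof}

\subsection{Klein's formula}

\begin{thm}\label{klein}
Let $P$ be a Harnack curve and let $Q$ be a real curve, no dilate of
which shares a component with $P$. Then $R=P\div Q$ satisfies
$$
\kappa(R)=4V-\epsilon+2A\deg\gamma_Q+\kappa(Q)\deg\gamma_P\,.
$$
\end{thm}

\begin{proof}
Consider
$$
I=\int_{G\times T}m_P(ts)\,m_Q(s)\,d\chi(t,s)\,,\qquad
N=\sum k(x)\,\nu(y)\,,
$$
where the sum is over the pairs $(x,y)\in\Pt\times\Qt$ with equal slopes
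and $L_y$ real.

Integrate over $t$ first. Proposition~\ref{second}, followed by
Lemma~\ref{RH}, \eqref{eps} and \eqref{kappa}, gives
\begin{equation}\label{I1}
I=-2A\deg\gamma_Q+\epsilon+N-\big(\kappa(Q)-\beta(Q)\big)\deg\gamma_P\,.
\end{equation}

Now integrate over $s$ first. A real coset meets $G$ in a copy of
$\R^\times$, and any other coset misses $G$. So Proposition~\ref{first}
and \eqref{kappa} give
$$
I=4V-\kappa(R)+\sum_{L_r\text{ real}}\big(k(r)+2\delta(r)\big)\,.
$$
Let $y\in\Qt$ have rational slope. By (b) and (c), exactly
$\deg\gamma_P$ branches $x$ of $P$ have this slope, and they are all real
with $\nu(x)=1$. Thus there is a single $r$ over each pair $(x,y)$, its
coset $L_r$ is real exactly when $L_y$ is, and
\begin{equation}\label{local}
v_P(r)=\nu(y)\,v(x)\,,\qquad v_Q(r)=v(y)\,,\qquad \nu(r)=\nu(y)\,.
\end{equation}
By \eqref{delta}, therefore,
\begin{equation}\label{I2}
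I=4V-\kappa(R)+N+\beta(Q)\deg\gamma_P\,.
\end{equation}
Equating \eqref{I1} and \eqref{I2} proves the theorem.
\end{proof}

\begin{rmk}\label{cosets}
Excluding cosets from $Q$ lost nothing. Both sides of the formula are
additive in $Q$. If $Q$ is a real coset or a conjugate pair of cosets,
then $R$ is a union of cosets, and $\kappa(R)=\kappa(Q)=\deg\gamma_Q=0$.
The segment $\Delta_Q$ has two sides, so $\epsilon=4V$, and the formula
reads $0=0$.
\end{rmk}

\subsection{The formula in terms of nodes and cusps}\label{compare}

Here is Theorem~4 of \cite{MO}, with its original hypotheses and
notation and with corrected boundary terms.

\begin{coro}\label{long}
If, in addition, $Q$ is immersed near the boundary, then
\begin{multline*}
2b_+^{\re}(R)+c^{\re}(R)+b^{\re}(\dd R)=4V-\epsilon\\
+2A\big(|\dd Q|-\chi(\Qt)+2b_+^{\re}(Q)+b^{\re}(\dd Q)-c^{\im}(Q)\big)\\
-\big(2b_+^{\re}(P)+b^{\re}(\dd P)\big)
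\big(2b_+^{\re}(Q)+b^{\re}(\dd Q)+c^{\re}(Q)\big)\,.
\end{multline*}
The boundary term on the left is
\begin{equation}\label{bR}
b^{\re}(\dd R)=\sum\max\big(|\nu(y)v(x)-v(y)|-\nu(y),\,0\big)\,,
\end{equation}
summed over the pairs $(x,y)$ with equal slopes and $L_y$ real.
\end{coro}

\begin{proof}
By Lemma~\ref{RH},
$\deg\gamma_Q=|\dd Q|-\chi(\Qt)-c^{\re}(Q)-c^{\im}(Q)$. Substitute this
and $\deg\gamma_P=2A-\kappa(P)$ into Theorem~\ref{klein}. It remains to
check that $c^{\re}(P)=0$. In $T$ the only singularities of a Harnack
curve are solitary nodes \cite[Theorem~1]{MR}. By \eqref{ord}, a boundary
branch of any curve has multiplicity $\min(k,\nu)$, which is $1$ for $P$.
The same expression for the multiplicity, together with \eqref{local},
gives \eqref{bR}.
\end{proof}

The statement in \cite{MO} differs from this one in three places.
\begin{enumerate}
\item It has $(4-2n)V+\epsilon$ instead of $4V-\epsilon$, where $n$ is
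the number of vertices of $\Delta_Q+(-\Delta_P)$.
\item It omits $b^{\re}(\dd R)$.
\item It has the lattice perimeter $|\dd\Delta_Q|$ instead of the number
$|\dd Q|$ of boundary branches.
\end{enumerate}

Suppose that $P$ and $Q$ are projective curves of degrees $d_P$ and $d_Q$
that meet the coordinate lines transversally, away from the three
vertices. Then $n=6$, $V=d_Pd_Q$, $\epsilon=6V$ and
$|\dd Q|=|\dd\Delta_Q|$. Every term of \eqref{bR} vanishes, since $v(x)$
and $v(y)$ have length at most $1$ and never point in opposite
directions. So the two statements coincide. In particular, for smooth $Q$
$$
2b_+^{\re}(R)+c^{\re}(R)=d_P^2d_Q^2-2d_Pd_Q\,.
$$

\subsection{Examples}\label{examples}

The frozen boundary studied in \cite{MO} has $d_P=2$, $d_Q=4$,
$\deg\gamma_Q=10$ and $\kappa(Q)=0$. Hence $\kappa(R)=32-48+40=24$, the
value found there.

In the remaining examples $P$ is the line $z+w+1=0$. Let $Q$ have degree
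$d$ and class $d^*$, and choose the projective coordinates generically.
Pl\"ucker's formula gives $\deg\gamma_Q=d+d^*$, and Theorem~\ref{klein}
becomes Klein's relation $d^*-\kappa(R)=d-\kappa(Q)$.

Next let $Q$ be the hyperbola $(z-1)(w-1)=2$. Here $V=2$, $\epsilon=8$,
$n=5$ and $\deg\gamma_Q=2$, so $\kappa(R)=2$. Indeed, $R$ is the smooth
conic $(z+w+1)^2=8zw$, which touches exactly two coordinate lines. The
formula of \cite{MO} gives $2b_+^{\re}(R)+c^{\re}(R)=-12+2+8=-2$ instead
of $0$. It takes both of the first two corrections to repair this.

Finally, let $Q$ be a real conic that touches one coordinate line and is
otherwise general. Now the first two corrections change nothing, and $R$
is smooth. Corollary~\ref{long}, with $|\dd Q|=5$, gives the correct value
$0$, whereas $|\dd\Delta_Q|=6$ would give $1$.

\section*{Appendix A: Branches of Harnack curves}

Parts (b) and (c) of Lemma~A are standard, cf.\ \cite{M1,MR}. We prove
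all three parts, allowing $P$ to be singular and tangent to the boundary.

\begin{proof}[Proof of Lemma A]
(a) Let $\xi\in P\cap uP\cap T$. The points $\xi$ and $u^{-1}\xi$ make up
a whole fiber of $\Log|_P$, so conjugation either exchanges them or fixes
both. The second case requires $u^2=1$. Thus $P\cap uP\cap T$ lies in two
totally real surfaces, and $P\cap uP$ is finite.

Isolated intersections of complex branches survive perturbation. So for
$u_1\in S^1\times S^1$ near $u$ there are $x_1,x_1'$ near $x,x'$ with
$[x_1]=u_1[x_1']$. Open subsets of $S^1\times S^1$ are Zariski dense in
$T$. We may therefore choose $u_1$ so that $u_1^2\neq1$ and $u_1P$ misses
the singular and boundary points of $P$. Then $[x_1]$ and $[x_1']$ are
conjugate smooth points, and $x_1'=\bar x_1$. Let $u_1$ tend to $u$.

(b) A boundary point is fixed by a circle in $S^1\times S^1$. Taking
$x'=x$ in (a), we see that every boundary branch is real.

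Suppose that a non-real branch $x$ is singular or has real slope. Then a
nontrivial real combination of $dz/z$ and $dw/w$ vanishes at $x$, and
hence so does the Jacobian of $\Log$ on $\Pt$. Lewy's theorem \cite{Le}
says that an injective harmonic map of a plane domain to the plane has
nonvanishing Jacobian. So $\Log$ takes the same value at two points
$x_1\neq x_2$ arbitrarily close to $x$. Among the branches near $x$ and
$\bar x$, only these two can share a center. Therefore
$x_1,x_2,\bar x_1,\bar x_2$ have at least three distinct centers in one
fiber of $\Log$, a contradiction.

(c) Near a real branch $x$, the set $\gamma_P^{-1}(\R\mathbb P^1)$
consists of $\nu(x)$ arcs crossing at $x$. By (b) it lies in the real
locus of $\Pt$, which is a single arc there.
\end{proof}

\end{document}
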